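\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newtheorem{con}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}

\begin{document}

\title[Stein surfaces with positive classes]{Stein surfaces with positive classes:\\ density property and general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Stein manifold has the density property if its complete holomorphic
vector fields generate a dense Lie algebra of vector fields. I show that
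a Stein surface with this property has negative semidefinite intersection
form, and that a Stein surface with $b^+\geq 3$ has no nonzero complete
vector field. The same inequality gives a bounded Stein domain such that
every compact complex surface containing it is of general type.
\end{abstract}
\maketitle

\section{Introduction}
A compact piece of a Riemann surface may decide the nature of the whole.
If the piece has genus at least two, then any connected Riemann surface
that contains it has no complete holomorphic vector field other than zero,
and is of general type when it is compact.

From dimension two on, Stein manifolds look much softer. Stout,
\cite{St84}, and Demailly, Lempert and Shiffman, \cite{DLS94}, proved that
a relatively compact domain in a Stein manifold is biholomorphic to a
domain in an algebraic manifold. Gompf, \cite{Go98}, showed that the
interior of any oriented $4$-dimensional handlebody with handles of index
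at most two is homeomorphic to a Stein surface. Moreover, since the work of
Anders\'en and Lempert on $\C^n$, \cite{AL92}, many Stein manifolds have
been found to enjoy Varolin's density property, \cite{Va01}, and with it a
huge group of automorphisms, see \cite{FK22} for a survey. This paper is
about the following problem.

\vspace{.4cm}
{\it Question}: Can every relatively compact domain in a Stein surface be
embedded in a Stein surface with the density property? Can it be embedded
in a compact surface that is not of general type?
\vspace{.4cm}

I have not seen the question in print in this form, but both halves have
close relatives. Lisca and Mati\'c, \cite{LM97}, proved that the ambient
projective manifold may always be chosen with ample canonical bundle, and
one wonders if this is ever forced. For germs of isolated singularities
Bogomolov, Cascini and de Oliveira constructed ambient varieties of general
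type, and expressed the belief that general type cannot be avoided,
\cite{BCO06}. For domains, the intersection form is well known to exclude
rational and ruled surfaces. This count does not exclude elliptic surfaces,
whose $b^+$ and $b^-$ are unbounded.

On the side of vector fields, the normal affine surfaces on which the flows
of complete algebraic fields act with an open orbit are studied in
\cite{KKL20}. In the algebraic setting one may argue on a completion, where
the Hodge index theorem is available. A Stein surface need not have a
completion, its topology may be infinite, and its flows may be
transcendental.

The answer to both questions is negative. For the first one the obstruction
is topological. Write $b^+$ for the positive index of the intersection form.

\begin{theorem}\label{th:flows}
Let $Y$ be a connected Stein surface.
\begin{itemize}
\item[(a)] If $Y$ has the density property then $b^+(Y)=0$.
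\item[(b)] If $Y$ has a nonzero complete holomorphic vector field then
$b^+(Y)\leq 2$.
\end{itemize}
\end{theorem}

For the second one the complex structure of the domain comes into play.

\begin{theorem}\label{th:main}
Let $V$ be a smooth projective surface whose canonical map has
two dimensional image, and $U\subset V$ a nonempty affine open subset. There is a
compact set $K\subset U$ with the following property. If a neighborhood of
$K$ is biholomorphic to an open subset of a connected compact complex
surface $X$, then the canonical map of $X$ has two dimensional image. In
particular $X$ is of general type.
\end{theorem}

A single example illustrates both statements. Let
$$F_5=(x^5+y^5+z^5=1)\subset\C^3 .$$
This surface is simply connected, and it is homotopy equivalent to a
surface with the density property. Nonetheless no Stein surface
homeomorphic to $F_5$ has a nonzero complete vector field. The part of
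$F_5$ inside a large ball is a Stein domain whose compact ambient surfaces
are all of general type. One more dimension removes the obstruction, since
$(p,t)\mapsto e^tp$ embeds $F_5\times\{|t|<\pi/5\}$ in $\C^3$.

The proofs rest on a Hodge index inequality that makes no reference to a
metric, Lemma~\ref{lem:index}. Its ingredients are classical. The space of
square integrable holomorphic forms of top degree, and its use against
complex groups of transformations, go back to Kobayashi, \cite{Ko59}. The
passage from compactly supported classes to $L^2$ harmonic forms is found
in Anderson, \cite{An88}, and in Segal and Selby, \cite{SS96}. The point
here is that on a surface the inequality also tells where the holomorphic
forms are. It bounds their distance from a given compactly supported form
by an integral that does not depend on the ambient surface.

Two limits should be stated at once. The argument works only in dimension
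two, and it does not decide whether a Stein surface with $b^+>0$ can be an
Oka manifold, see Remark~\ref{rem:limits}.

Section~\ref{sec:basics} collects what is needed on square integrable forms
and flows. Section~\ref{sec:positive} discusses examples, proves the
inequality and deduces Theorem~\ref{th:flows}. In the last section I
transplant canonical forms from $V$ to the ambient surface and prove
Theorem~\ref{th:main}. I end with an application to automorphism groups of
Stein surfaces.

\section{Basics on square integrable forms}\label{sec:basics}
A surface is a connected complex manifold of dimension two, with its
complex orientation.

\begin{definition}
For a $(2,0)$-form $\beta$ on a surface $Y$ and a measurable subset
$B\subset Y$ set
$$\|\beta\|_B^2=\int_B\beta\wedge\overline\beta,\qquad
\|\beta\|=\|\beta\|_Y .$$
Let $A(Y)$ be the space of holomorphic $2$-forms of finite norm.
\end{definition}

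No metric is involved, so $\Aut(Y)$ acts on $A(Y)$ by isometries. By the
mean value inequality, $L^2$ convergence of holomorphic forms implies
locally uniform convergence with all derivatives. In particular $A(Y)$ is a
closed subspace of the Hilbert space of square integrable $(2,0)$-forms,
and evaluation at a point is continuous on it. If $Y$ is compact then
$\dim A(Y)=p_g(Y)$.

\begin{definition}
A holomorphic vector field on $Y$ is \emph{complete} if its flow is defined
for all complex times. The surface $Y$ has the \emph{density property} if
the Lie algebra generated by the complete holomorphic vector fields is
dense, for locally uniform convergence, in the space of all holomorphic
vector fields.
\end{definition}

\begin{lemma}\label{lem:fixed}
The flow $\phi_t$ of a complete holomorphic vector field on $Y$ fixes every
$\omega\in A(Y)$.
\end{lemma}
\begin{proof}
Fix $y\in Y$. The map $t\mapsto(\phi_t^*\omega)(y)$ is entire, with values
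in the line $\Lambda^2T^*_yY$. It is bounded, because
$\|\phi_t^*\omega\|=\|\omega\|$. Hence it is constant.
\end{proof}

On a Stein surface this leaves very little room for square integrable
forms.

\begin{lemma}\label{lem:few}
Let $Y$ be a Stein surface.
\begin{itemize}
\item[(a)] If $Y$ has the density property then $A(Y)=0$.
\item[(b)] If $Y$ has a nonzero complete holomorphic vector field then
$\dim A(Y)\leq1$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $\omega\in A(Y)$. The holomorphic fields $\xi$ with
$L_\xi\omega=0$ form a closed Lie algebra. By Lemma~\ref{lem:fixed} it
contains the complete fields, and therefore all holomorphic fields. Thus,
for any such $\xi$ and any holomorphic function $f$,
$$0=L_{f\xi}\,\omega=fL_\xi\omega+df\wedge\iota_\xi\omega=\xi(f)\,\omega .$$
Since $Y$ is Stein we may choose $\xi$ and $f$ with $\xi(f)\not\equiv0$.
Hence $\omega=0$.

(b) Let $\xi\neq0$ be complete, and assume that $\omega_0,\omega_1\in A(Y)$
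are linearly independent. The meromorphic function $h=\omega_1/\omega_0$ is
not constant, and it is invariant under the flow by Lemma~\ref{lem:fixed}.
The open set
$$Y^\circ=\{\omega_0\neq0,\ dh\neq0,\ \xi\neq0\}$$
is nonempty and invariant, and $h:Y^\circ\to\C$ is a submersion.

Write locally $\omega_0=dh\wedge\theta$. The restriction of $\theta$ to a
fiber $F$ of $h_{|Y^\circ}$ is a well defined holomorphic $1$-form, nowhere
zero and invariant under the flow. Hence on an orbit $\C/\Lambda\subset F$
it is $c\,dt$, for a constant $c\neq0$. The group $\Lambda$ is discrete,
and it has rank at most one because $Y$ contains no compact curve. So every
nonempty fiber satisfies $\int_Fi\theta\wedge\overline\theta=\infty$. The
set $h(Y^\circ)$ is open, and by Fubini's theorem
$$\|\omega_0\|^2\geq\int_{h(Y^\circ)}
\Big(\int_Fi\theta\wedge\overline\theta\Big)\,i\,dh\wedge d\overline h=\infty .$$
This is a contradiction.
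\end{proof}

\section{Positive classes: definition and first examples}\label{sec:positive}
We need a topological source of square integrable forms.

\begin{definition}
The intersection form of a surface $Y$ is the form
$a\cdot b=\int_Ya\wedge b$ on the compactly supported cohomology
$H^2_c(Y,\R)\cong H_2(Y,\R)$. Its \emph{positive index} $b^+(Y)$ is the
supremum, possibly infinite, of the dimensions of the positive definite
subspaces.
\end{definition}

The positive index is invariant under orientation preserving
homeomorphisms. If $Y'\subset Y$ is open, extension by zero preserves the
intersection form, hence $b^+(Y')\leq b^+(Y)$.

\begin{example}[Danielewski surfaces]\label{exa:dan}
The surface $(xy=z^{\mu+1}-1)\subset\C^3$ is the Milnor fiber of the
singularity $A_\mu$. It is homotopy equivalent to a wedge of $\mu$
two-spheres and its intersection form is negative definite. It has the
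density property by a theorem of Kaliman and Kutzschebauch, \cite{KK08}.
\end{example}

\begin{example}[Fermat surfaces]\label{exa:fermat}
The surface $F_d=(x^d+y^d+z^d=1)\subset\C^3$ is homotopy equivalent to a
wedge of $(d-1)^3$ two-spheres, \cite{Mi68}, and hence to a Danielewski
surface. Let $V_d\subset\p^3$ be its closure. The image of $H^2_c(F_d,\R)$
in $H^2(V_d,\R)$ is the orthogonal complement of the hyperplane class, and
has signature $(2p_g,h^{1,1}-1)$. This is $(2,19)$ for $d=4$ and $(8,44)$
for $d=5$. Thus, whichever orientation is induced, a surface homeomorphic
to $F_4$ has $b^+\geq2$ and a surface homeomorphic to $F_5$ has $b^+\geq8$.
The canonical map of $V_5$ is its embedding in $\p^3$.
\end{example}

\begin{example}[Totally real surfaces]\label{exa:real}
Let $\Sigma\subset Y$ be an embedded closed orientable totally real surface
of genus $g$. Multiplication by $i$ is an orientation reversing isomorphism
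between its tangent and normal bundles. Hence $\Sigma^2=2g-2$, and
$b^+(Y)>0$ as soon as $g\geq2$.
\end{example}

\begin{example}\label{exa:gompf}
By \cite{Go98} the complement of a point in the connected sum of $k$ copies
of $\p^2$ is homeomorphic, preserving the orientation, to a Stein surface.
These surfaces are simply connected and have $b^+=b_2=k$.
\end{example}

\begin{con}\label{con:P}
Let $a$ be a real closed $2$-form with compact support on a surface $Y$.
Write
$$a=\beta+\gamma+\overline\beta,$$
with $\beta$ of type $(2,0)$ and $\gamma$ real of type $(1,1)$. Then
\begin{equation}\label{eq:square}
a\cdot a=2\|\beta\|^2+\int_Y\gamma\wedge\gamma .
\end{equation}
Let $Pa$ be the orthogonal projection of $\beta$ to $A(Y)$. It is
characterized by
$$\int_YPa\wedge\overline\tau=\int_Ya\wedge\overline\tau,\quad
\mbox{for all $\tau\in A(Y)$}.$$
Holomorphic $2$-forms on a surface are closed, so $Pa$ depends only on the
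class of $a$. We obtain an $\R$-linear map
$$P:H^2_c(Y,\R)\to A(Y),$$
that commutes with the action of $\Aut(Y)$.
\end{con}

\begin{lemma}\label{lem:index}
Consider the inequality
\begin{equation}\label{eq:index}
a\cdot a\leq2\|Pa\|^2 .
\end{equation}
\begin{itemize}
\item[(a)] If $Y$ is Stein, it holds for all $a\in H^2_c(Y,\R)$.
\item[(b)] If $Y$ is compact, it holds on the kernel of a linear form
$\ell:H^2(Y,\R)\to\R$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Embed $Y$ as a closed submanifold of $\C^N$, and let $\kappa$ be the
induced K\"ahler form. The metric is complete. It has infinite volume,
because by Lelong's inequality the volume of $Y$ in a Euclidean ball of
radius $r$, centered on $Y$, is at least a positive constant times $r^4$.

For a real $2$-form $b$ let $b_+$ and $b_-$ be the self-dual and
anti-self-dual parts, and denote by $\|\cdot\|_\kappa$ the $L^2$ norm of the
metric. If $b$ has compact support then
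$$\int_Yb\wedge b=\|b_+\|_\kappa^2-\|b_-\|_\kappa^2 .$$
The real self-dual forms are those of the shape
$\tau+f\kappa+\overline\tau$, with $\tau$ of type $(2,0)$ and $f$ a real
function. The three summands are pointwise orthogonal, and
$\|\tau\|_\kappa=\|\tau\|$.

In the Hilbert space of real self-dual $L^2$ forms consider the subspace
$$E=\{(d\theta)_+\ |\ \mbox{$\theta$ a smooth real $1$-form with compact support}\}.$$
Represent the given class by a compactly supported form $a$, and let
$\sigma$ be the orthogonal projection of $a_+$ to $E^\perp$. For any
$\theta$ as above Stokes' theorem gives
$$a\cdot a=\int_Y(a-d\theta)\wedge(a-d\theta)\leq\|a_+-(d\theta)_+\|_\kappa^2 .$$
Taking the infimum over $\theta$ we get
\begin{equation}\label{eq:sigma}
a\cdot a\leq\|\sigma\|_\kappa^2 .
\end{equation}

\begin{claim}\label{cl:hol}
$\sigma=\tau+\overline\tau$, for some $\tau\in A(Y)$.
\end{claim}
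\begin{proof}[Proof of the Claim]
Since $\sigma$ is self-dual and orthogonal to $E$, we have
$\int_Yd\theta\wedge\sigma=0$ for all $\theta$. So $\sigma$ is weakly
closed and, being self-dual, weakly coclosed. By elliptic regularity it is
smooth and $\Delta\sigma=0$. Write $\sigma=\tau+f\kappa+\overline\tau$. On a
K\"ahler manifold the Laplacian preserves types and commutes with the
product by $\kappa$. Hence $\Delta\tau=0$ and $\Delta f=0$, and both $\tau$
and $f$ are in $L^2$.

On a complete manifold an $L^2$ form $u$ with $\Delta u=0$ is closed. To see
this take compactly supported functions $0\leq\chi_k\leq1$, equal to $1$ on
an exhausting sequence of compact sets, with $\sup|d\chi_k|\to0$. Integrating
$\langle\Delta u,\chi_k^2u\rangle=0$ by parts gives
$$\|\chi_kdu\|_\kappa^2+\|\chi_kd^*u\|_\kappa^2\leq
C\sup|d\chi_k|^2\,\|u\|_\kappa^2,$$
for a universal constant $C$, and the right hand side tends to zero.

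Therefore $\tau$ is a closed $(2,0)$-form, hence holomorphic, and $f$ is
constant. The volume is infinite, so $f=0$.
\end{proof}

For $\rho\in A(Y)$ the form $\rho+\overline\rho$ is closed, self-dual and in
$L^2$, so it lies in $E^\perp$. Thus $a_+-\sigma$ is orthogonal to it. In the
notation of Construction~\ref{con:P} this reads
$${\rm Re}\int_Y(\beta-\tau)\wedge\overline\rho=0,\quad
\mbox{for all $\rho\in A(Y)$}.$$
Hence $\tau=Pa$, and \eqref{eq:sigma} becomes \eqref{eq:index}.

(b) The classes $\rho+\overline\rho$, with $\rho\in A(Y)$, have square
$2\|\rho\|^2$. They form a positive definite subspace $W\subset H^2(Y,\R)$
of dimension $2p_g(Y)$. The projection of $a$ to $W$, orthogonal for the
intersection form, is $Pa+\overline{Pa}$. For any compact complex surface,
K\"ahler or not, $b^+$ is either $2p_g$ or $2p_g+1$,
\cite[Chapter IV, \S2]{BHPV}. So the intersection form is negative
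semidefinite on a subspace $W'\subset W^\perp$ of codimension at most one,
and \eqref{eq:index} holds on $W\oplus W'$.
\end{proof}

This is already enough for the statement on vector fields.

\begin{proof}[Proof of Theorem~\ref{th:flows}]
By Lemma~\ref{lem:index}(a) the $\R$-linear map $P$ is injective on every
positive definite subspace of $H^2_c(Y,\R)$. Hence
$$b^+(Y)\leq2\dim_\C A(Y),$$
and both assertions follow from Lemma~\ref{lem:few}.
\end{proof}

\begin{remark}
Let us go back to the examples. The part of $F_4$ in a large ball has
$b^+=2$, so it embeds in no Stein surface with the density property. A Stein
surface with the density property contains no closed orientable totally
real surface of genus at least two, a fact that is classical for $\C^2$.
The Stein surfaces of Example~\ref{exa:gompf} never have the density
property for $k\geq1$, although for $k=1$ they are homotopy equivalent to
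the affine quadric, which has it.
\end{remark}

\section{Canonical forms on ambient surfaces}\label{sec:main}
In this section $V$ is a smooth projective surface and $U\subset V$ is a
nonempty affine open subset. Blowing up points outside $U$ changes neither
$U$ nor $A(V)$, so we assume that $D=V\setminus U$ is a simple normal
crossing divisor. Fix a Hermitian metric on $V$.

The plan is to replace a canonical form of $V$ by a closed form with compact
support in $U$. Such a form makes sense on any surface containing its
support. Comparing \eqref{eq:square} with \eqref{eq:index} will show that
on that surface its $(2,0)$ part is nearly holomorphic.

\begin{con}[Truncation]\label{con:cut}
Let $N$ be a neighborhood of $D$ that retracts onto $D$ by deformation. The
group $H_2(N,\C)$ is spanned by the components of $D$, and any
$\omega\in A(V)$ restricts to zero on them. Hence $\omega=d\theta_\omega$ on
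$N$, for a smooth $1$-form $\theta_\omega$. Working with a basis of $A(V)$ we
make $\theta_\omega$ linear in $\omega$.

Let $s$ be a section of $\mathcal O_V(D)$ defining $D$, choose a metric with
$|s|\leq1$, and set
$$u=\log(1-\log|s|^2).$$
This is an exhaustion function of $U$. Near a point of $D$, where
$D=(z_1\cdots z_m=0)$ with $m\leq2$, we have
$$|du|\leq C\sum_{j=1}^m\frac1{|z_j|\,\big|\log|z_j|\big|}.$$
Therefore $du$ is square integrable on $V$.

Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on
$[1,\infty)$. The function $\chi_k=\chi(u-k)$ extends by $1$ across $D$, and
has compact support in $N$ for $k\gg0$. Set
$$\alpha_\omega=\omega-d(\chi_k\theta_\omega),\qquad
a_\omega=\alpha_\omega+\overline{\alpha_\omega}
=\beta_\omega+\gamma_\omega+\overline{\beta_\omega},$$
where $\beta_\omega$ has type $(2,0)$ and $\gamma_\omega$ has type $(1,1)$.
The form $a_\omega$ is real, closed, $\R$-linear in $\omega$, and supported
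in the compact set $\{u\leq k+1\}\subset U$.

The difference
$\omega-\alpha_\omega=\chi_k\omega+d\chi_k\wedge\theta_\omega$ vanishes
outside $\{u\geq k\}$ and is bounded by $C(1+|du|)\|\omega\|$, with $C$
independent of $k\gg0$. So it tends to zero in $L^2$, uniformly for
$\|\omega\|\leq1$. Given $\epsilon>0$, for $k\gg0$ we thus have
\begin{equation}\label{eq:small}
\|\beta_\omega-\omega\|\leq\epsilon\|\omega\|,\qquad
\Big|\int_U\gamma_\omega\wedge\gamma_\omega\Big|\leq\epsilon^2\|\omega\|^2,
\end{equation}
for all $\omega\in A(V)$. The auxiliary metric does not appear in
\eqref{eq:small}.
\end{con}

For a compact set $K\subset U$, I say that a surface $X$ \emph{contains} $K$
if a neighborhood of $K$ in $U$ is biholomorphic to an open subset of $X$.
The two open sets are then identified.

\begin{lemma}\label{lem:approx}
Let $B\subset U$ be compact and $\epsilon>0$. There is a compact set
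$K\subset U$, with $B\subset K$, such that the following holds. If $X$ is a
compact or Stein surface containing $K$, then for any $\omega\in A(V)$ there
is $\tau\in A(X)$ with
$$\|\tau-\omega\|_B\leq2\epsilon\|\omega\|_V .$$
\end{lemma}
\begin{proof}
Choose $k$ so large that \eqref{eq:small} holds and $K=\{u\leq k+1\}$
contains $B$. Extend the forms $a_\omega$ by zero to $X$, and let $P$ be the
map of Construction~\ref{con:P} for the surface $X$.

\begin{claim}
We may assume that $a_\omega$ satisfies \eqref{eq:index} on $X$.
\end{claim}
\begin{proof}[Proof of the Claim]
If $X$ is Stein this is Lemma~\ref{lem:index}(a). If $X$ is compact let
$\ell$ be as in Lemma~\ref{lem:index}(b). The continuous function
$t\mapsto\ell(a_{e^{it}\omega})$ takes opposite values at $0$ and $\pi$, so
it has a zero. The statement for $e^{it}\omega$ is equivalent to the one for
$\omega$.
\end{proof}

Set $\tau=Pa_\omega$. It is an orthogonal projection of $\beta_\omega$,
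therefore \eqref{eq:index}, \eqref{eq:square} and \eqref{eq:small} give
\begin{equation}\label{eq:close}
\begin{split}
2\|\beta_\omega-\tau\|_X^2&=2\|\beta_\omega\|_X^2-2\|\tau\|_X^2
\leq2\|\beta_\omega\|_X^2-a_\omega\cdot a_\omega\\
&=-\int_K\gamma_\omega\wedge\gamma_\omega\leq\epsilon^2\|\omega\|_V^2 .
\end{split}
\end{equation}
Since $\|\beta_\omega-\omega\|_B\leq\epsilon\|\omega\|_V$, the triangle
inequality on $B$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By hypothesis there are forms $\omega_0,\omega_1,\omega_2\in A(V)$, of norm
one, and a point $p\in U$ such that
\begin{itemize}
\item[$(*)$] $\omega_0(p)\neq0$ and
$(\omega_1/\omega_0,\omega_2/\omega_0)$ are local coordinates at $p$.
\end{itemize}
Let $B\subset U$ be a closed coordinate ball centered at $p$. Property $(*)$
is an open condition on the $1$-jets at $p$, and these depend continuously
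on a holomorphic form in the norm $\|\cdot\|_B$. Hence there is
$\epsilon>0$ such that $(*)$ holds for any triple of holomorphic forms
$\tau_0,\tau_1,\tau_2$ on $B$ with $\|\tau_j-\omega_j\|_B\leq2\epsilon$.

Let $K$ be the compact set given by Lemma~\ref{lem:approx} for this $B$ and
$\epsilon$. A compact surface $X$ containing $K$ has three canonical forms
that satisfy $(*)$. So its canonical map has rank two at $p$, and its
Kodaira dimension is two.
\end{proof}

\begin{remark}\label{rem:limits}
By a theorem of Kobayashi and Ochiai, \cite{KO75}, a holomorphic map from
$\C^2$ to a surface of general type has everywhere rank at most one. Oka
surfaces do receive maps of rank two from $\C^2$. Hence the set $K$ of
Theorem~\ref{th:main} lies in no Oka surface that is compact or Zariski open
in a compact surface. I do not know if it lies in a Stein Oka surface.
Lemma~\ref{lem:fixed} uses the injectivity of the maps $\phi_t$, and does not
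apply to sprays.

Nor do I know if Theorem~\ref{th:main} holds in dimension $n\geq3$. There
the primitive classes of types $(n,0)$ and $(n-2,2)$ have the same sign in
the Hodge--Riemann relations, and the norm of a form of the second type
depends on the metric of the ambient manifold.
\end{remark}

Theorem~\ref{th:flows} concerns only automorphisms that come from flows. As
an application let us control the whole group, when the intersection form
has finite rank. This hypothesis plays the role of finite genus for an open
Riemann surface, and it holds whenever $b_2$ is finite.

\begin{corollary}
Let $Y$ be a Stein surface whose intersection form has finite rank.
\begin{itemize}
\item[(a)] If $b^+(Y)\geq3$ then every orbit of $\Aut(Y)$ is contained in a
proper closed analytic subset. In particular $Y$ is not homogeneous.
\item[(b)] If $Y$ contains the set $K$ constructed in the proof of
Theorem~\ref{th:main} then $\Aut(Y)$ is finite.
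\end{itemize}
\end{corollary}
\begin{proof}
Set $H=H^2_c(Y,\R)$ and let $R\subset H$ be the radical of the intersection
form, so that $H/R$ is finite dimensional. Regard the square integrable
$(2,0)$-forms as a real Hilbert space, and let $A_0\subset A(Y)$ be the real
orthogonal complement of $P(R)$ in $A(Y)$. For $a\in H$ let $Ta$ be the
orthogonal projection of $Pa$ to $A_0$. Then $T$ is defined on $H/R$ and
commutes with $\Aut(Y)$. Apply \eqref{eq:index} to $a+r$ and take the infimum
over $r\in R$. This gives
\begin{equation}\label{eq:T}
a\cdot a\leq2\|Ta\|^2 .
\end{equation}

\begin{claim}
A subgroup $G\subset\Aut(Y)$ of finite index fixes all the forms $Ta$.
\end{claim}
\begin{proof}[Proof of the Claim]
By \eqref{eq:T} the quadratic form $q(a)=2\|Ta\|^2-a\cdot a$ is positive
semidefinite. Assume that $q(a)+\|Ta\|^2=0$. Then $Ta=0$ and $a$ is in the
radical of $q$, hence $a\cdot b=0$ for all $b\in H$. So $q+\|T\|^2$ is a
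positive definite form on $H/R$, invariant under $\Aut(Y)$.

The integral classes span $H/R$, and the nondegenerate intersection form
takes integer values on them. Hence their image is a lattice, also invariant
under $\Aut(Y)$. Thus $\Aut(Y)$ acts on $H/R$ through a finite group, and we
let $G$ be the kernel of this action.
\end{proof}

(a) By \eqref{eq:T} the map $T$ is injective on a real subspace of dimension
three. So $G$ fixes two forms $\tau_0,\tau_1\in A(Y)$ that are linearly
independent over $\C$. Any point $y$ lies in the zero set of a nonzero linear
combination of $\tau_0$ and $\tau_1$. This set is invariant under $G$, and
finitely many translates of it cover the orbit of $y$ under $\Aut(Y)$.

(b) Keep the notation of the proof of Theorem~\ref{th:main} and set
$\tau_j=Ta_{\omega_j}$, for $j=0,1,2$. The form $\tau_j$ is the real
orthogonal projection of $\beta_{\omega_j}$ to $A_0$. Therefore
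\eqref{eq:close} holds for it, with \eqref{eq:T} in place of
\eqref{eq:index}, and the $\tau_j$ satisfy $(*)$. The map
$\Phi=(\tau_1/\tau_0,\tau_2/\tau_0)$ is invariant under $G$, and it is
defined and injective on an open neighborhood $B'$ of $p$.

If $g\in G$ and $g(B')$ meets $B'$, then $g$ is the identity on the nonempty
open set $B'\cap g^{-1}(B')$, and hence on $Y$. So the translates of $B'$
under $G$ are pairwise disjoint, and
$$|G|\cdot\|\tau_0\|_{B'}^2\leq\|\tau_0\|_Y^2<\infty .$$
Thus $G$ is finite, and so is $\Aut(Y)$.
\end{proof}

\end{document}
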